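# Kashin splittings from random signs: a proof by translation and Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schechtman proved that if $B$ is a random $k\times k$ sign matrix, then with probability exponentially close to 1 the rows of $[\sqrt k\,I,B]$ span one half of a Kashin splitting of $L_1^{2k}$. We give a one-page proof, valid for every $k$ and with explicit constants. Each of the two inequalities follows from Markov's inequality applied to a single integral. No nets, entropy estimates, concentration theorems or decompositions of the sphere are used.

## 1. The theorem and its earlier proofs

Vectors are rows. We write $|x|$ for the Euclidean norm, $\|x\|_1=\sum_i|x_i|$, and $\|x\|_{L_p^n}=(n^{-1}\sum_i|x_i|^p)^{1/p}$. Throughout, $B$ is a $k\times k$ matrix of independent uniform signs, and
$$A=[\sqrt k\,I,\;B],\qquad \bar A=[-B^{T},\;\sqrt k\,I].$$
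Both matrices have rank $k$ and $A\bar A^T=0$, so their row spaces are orthogonal complements in $\mathbb R^{2k}$.

**Theorem.** *For every $k\ge1$, with probability greater than $1-e^{-k/25}$, all unit vectors $a\in\mathbb R^k$ satisfy*
$$\tfrac1{200}\le\|aA\|_{L_1^{2k}}\le\|aA\|_{L_2^{2k}}\le4
\qquad\text{and}\qquad
\tfrac1{200}\le\|a\bar A\|_{L_1^{2k}}\le\|a\bar A\|_{L_2^{2k}}\le4 .$$
*In particular, such a sign matrix exists for every $k$.*

With unspecified absolute constants, this is Theorem 1 of Schechtman [10].

### Previous work

Kashin [4] proved that $L_1^{2k}$ splits into two orthogonal $k$-dimensional subspaces on which the $L_1$ and $L_2$ norms are uniformly equivalent. Szarek [12] gave a short proof by a volume argument. That argument uses rotation invariance and does not apply directly to signs. Anderson [1] obtained splittings from integer matrices, and Schechtman then proved the theorem above.

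The difficulty is the lower bound. Schechtman splits the sphere according to whether $\|a\|_1\le\gamma\sqrt k$. He controls sparse vectors using Talagrand's concentration inequality, nets, successive approximation and a union bound over supports. He then approximates vectors of small $\ell_1$ norm by sparse ones, and bounds the error with the operator norm of $B$.

Litvak, Pajor, Rudelson, Tomczak-Jaegermann and Vershynin [6] later obtained Euclidean subspaces of any proportional dimension from matrices with no identity block. Polynomial dependence on the proportion was proved by Artstein-Avidan, Friedland, Milman and Sodin [2] and by Rudelson [9].

The simplest earlier route to Schechtman's theorem that I know is the argument of [2, §3], specialized to an identity block. It has four steps:

1. Split the sphere as above.
2. Cover the part of small $\ell_1$ norm by balls, using Schütt's entropy estimate [11].
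3. Apply a small-ball estimate, Chernoff's inequality and a union bound to the centres.
4. Pass from the centres to all points using a uniform upper bound, proved with a second net.

Alternatively, steps 2–4 can be replaced by the small-ball method of Koltchinskii and Mendelson [5]. One then needs symmetrization, contraction, bounded differences and a mean-width estimate.

### What is new

The contribution is the proof of the lower bound in §2.2. One deterministic inequality, (3) below, replaces the splitting, the covering, the union bound and the approximation. It treats all unit vectors alike, and it follows from the triangle inequality, symmetry and Jensen's inequality. The lower bound no longer depends on the upper bound. Its only input about sums of random signs is their second and fourth moments.

The upper bound is the classical estimate $\|B\|=O(\sqrt k)$. We prove it by the same device, so that nothing is imported.

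Two older ideas lie behind the argument. The first is Szarek's [12]: by convexity, one bad vector forces an integral to be large. The second is to replace a union bound by a comparison between a fixed measure and its translates. This is the principle of the PAC-Bayesian method, applied to random quadratic forms by Audibert and Catoni [3] and Oliveira [8]; see also [7, 13]. Oliveira smooths with a Gaussian measure, and reaches $\ell_1$-constrained vectors through sparse vectors and a transfer principle. Here we use the density proportional to $e^{-10\sqrt k\|x\|_1}$. The cost of translating it is exactly a multiple of the $\ell_1$ norm supplied by the identity block of $A$.

## 2. Proof of the theorem

For a unit vector $a$ we have $aA=(\sqrt k\,a,\;aB)$, so
$$\|aA\|_{L_1^{2k}}=\frac{\sqrt k\,\|a\|_1+\|aB\|_1}{2k},\qquad
\|aA\|_{L_2^{2k}}^2=\frac{k+|aB|^2}{2k}.$$

### 2.1. A fixed vector

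For fixed $x\in\mathbb R^k$,
$$\mathbb E\,e^{-\|xB\|_1}\le(3/4)^k\le e^{-2k/7}\qquad\text{if }|x|\ge1,\tag{1}$$
$$\mathbb E\,e^{|xB|^2/4}\le2^{k/2}\qquad\text{if }|x|\le1.\tag{2}$$

By monotonicity under scaling, it suffices to prove these for $|x|=1$. The coordinates of $xB$ are independent copies of $S=\sum_ix_i\varepsilon_i$, where the $\varepsilon_i$ are independent signs.

We have $\mathbb ES^2=1$ and $\mathbb ES^4=3-2\sum_ix_i^4\le3$. Also $\log(1+s^2)\le|s|$, since the left side is 1-Lipschitz and vanishes at 0. By Cauchy–Schwarz,
$$1-\mathbb E\,e^{-|S|}\ \ge\ \mathbb E\frac{S^2}{1+S^2}\ \ge\ \frac{(\mathbb ES^2)^2}{\mathbb E\,S^2(1+S^2)}\ \ge\ \frac14,$$
which gives (1). For (2), let $g$ be an independent standard Gaussian variable. Since $\cosh u\le e^{u^2/2}$,
$$\mathbb E\,e^{S^2/4}=\mathbb E\,e^{gS/\sqrt2}\le\mathbb E\,e^{g^2/4}=\sqrt2 .$$

### 2.2. The lower bound

Let $p(x)=(5\sqrt k)^k\,e^{-10\sqrt k\,\|x\|_1}$. This is the density of a random vector $Y\in\mathbb R^k$ whose coordinates are independent and symmetric, with variance $1/(50k)$. Define
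$$Z(B)=\int_{|x|\ge1}e^{-\|xB\|_1}\,p(x)\,dx .$$
By (1) and Fubini's theorem, $\mathbb E\,Z(B)\le e^{-2k/7}$.

Now fix **any** sign matrix $B$ and **any** unit vector $a$. Each coordinate of $YB$ has second moment $1/50$, so $\mathbb E_Y\|YB\|_1\le k/7$. If $\langle a,y\rangle\ge0$, then $|a+y|\ge1$. Substituting $x=a+y$, we therefore get
$$
\begin{aligned}
Z(B)&\ge\int_{\langle a,y\rangle\ge0}e^{-\|(a+y)B\|_1}\,p(a+y)\,dy\\
&\ge e^{-10\sqrt k\|a\|_1-\|aB\|_1}\int_{\langle a,y\rangle\ge0}e^{-\|yB\|_1}\,p(y)\,dy
&&\text{(triangle inequality)}\\
&=e^{-10\sqrt k\|a\|_1-\|aB\|_1}\cdot\tfrac12\,\mathbb E_Y\,e^{-\|YB\|_1}
&&\text{(the integrand is even)}\\
&\ge\tfrac12\exp\!\big(-20k\,\|aA\|_{L_1^{2k}}-k/7\big)
&&\text{(Jensen).}
\end{aligned}\tag{3}
$$
So if even one unit vector has $\|aA\|_{L_1^{2k}}<1/200$, then $Z(B)\ge\frac12e^{-k/10-k/7}$. By Markov's inequality,
$$\mathbb P\Big(\min_{|a|=1}\|aA\|_{L_1^{2k}}<\tfrac1{200}\Big)\le2e^{k/10+k/7-2k/7}=2e^{-3k/70}.\tag{4}$$

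### 2.3. The upper bound

Let $W(B)$ be the average of the convex function $x\mapsto e^{|xB|^2/4}$ over the unit ball. By (2), $\mathbb E\,W(B)\le2^{k/2}$.

For any unit vector $a$, the ball of radius $1/2$ about $a/2$ lies in the unit ball and has $2^{-k}$ of its volume. Jensen's inequality on this smaller ball gives $W(B)\ge2^{-k}e^{|aB|^2/16}$. Write $\|B\|=\max_{|a|=1}|aB|$. By Markov's inequality, for every $M>0$,
$$\mathbb P\big(\|B\|>M\sqrt k\big)\le\big(2^{3/2}e^{-M^2/16}\big)^k.\tag{5}$$
For $M=5$ the right side is at most $e^{-k/2}$. When $\|B\|\le5\sqrt k$, all unit vectors satisfy $\|aA\|_{L_2^{2k}}\le\sqrt{13}<4$.

### 2.4. Conclusion

The middle inequalities in the theorem are Cauchy–Schwarz. Up to signs and the order of coordinates, $a\bar A$ is $a[\sqrt k\,I,B^T]$. The matrix $B^T$ has the same distribution and the same operator norm as $B$. Hence (4) also holds for $\bar A$, and the event $\|B\|\le5\sqrt k$ gives both upper bounds.

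If $k>10^4$, the total failure probability is at most
$$4e^{-3k/70}+e^{-k/2}\le5e^{-k/350}\,e^{-k/25}<e^{-k/25}.$$
If $k\le10^4$, both lower bounds hold for every $B$, because the identity block alone contributes $\|a\|_1/(2\sqrt k)\ge1/200$. The failure probability is then at most $e^{-k/2}<e^{-k/25}$. ∎

## 3. Supplement: the best exponent

This section is not needed for the theorem. It shows that the short argument loses nothing in the exponential rate.

**Proposition.** *Let $\eta>0$. The following holds if and only if $\eta<\log2$: there is a constant $C$ such that, for every $k$, the inequalities of the theorem hold with $C^{-1}$ and $C$ in place of $1/200$ and $4$, with probability greater than $1-e^{-\eta k}$.*

*Proof.* For $k\ge2$, the first two rows of $B$ agree with probability $2^{-k}$. In that case $a=(e_1-e_2)/\sqrt2$ has $\|aA\|_{L_1^{2k}}=1/\sqrt{2k}$. So $\eta<\log2$ is necessary.

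For sufficiency we sharpen (1) using the Berry–Esseen theorem. It gives an absolute constant $K$ such that, for $|x|=1$, the distribution function of $S=\sum_i x_i\varepsilon_i$ differs from the standard Gaussian one by at most $K\sum_i|x_i|^3$. Put $\delta=1/(2+4K)$.

- If all $|x_i|<\delta$, then $\mathbb P(|S|<\delta)\le\delta+2K\delta=1/2$.
- If some $|x_i|\ge\delta$, condition on the other signs. At most one value of $\varepsilon_i$ gives $|S|<\delta$, so again $\mathbb P(|S|<\delta)\le1/2$.

Hence $\mathbb E\,e^{-t\|xB\|_1}\le(\frac12+e^{-t\delta})^k$ for all $t>0$ and $|x|\ge1$.

Let $\lambda\ge t$. Repeat §2.2 with the integrand $e^{-t\|xB\|_1}$ and with $p(x)$ proportional to $e^{-\lambda\sqrt k\|x\|_1}$. Now $\mathbb E_Y\|YB\|_1\le\sqrt2\,k/\lambda$, and (3) becomes
$$Z(B)\ge\tfrac12\exp\!\big(-2\lambda k\,\|aA\|_{L_1^{2k}}-\sqrt2\,tk/\lambda\big).$$
So for every $c>0$,
$$\mathbb P\Big(\min_{|a|=1}\|aA\|_{L_1^{2k}}<c\Big)\le2\Big[\big(\tfrac12+e^{-t\delta}\big)\,e^{\sqrt2\,t/\lambda+2\lambda c}\Big]^k .$$

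Fix $\eta'$ with $\eta<\eta'<\log2$. Choose $t$ large, then $\lambda$ large, then $c$ small, so that the bracket is at most $e^{-\eta'}$. For $M=6$, the right side of (5) is at most $e^{-k}$. As in §2.4, the total failure probability is at most $5e^{-\eta'k}$, which is less than $e^{-\eta k}$ for large $k$. The finitely many remaining $k$ are covered by enlarging $C$, since all four norms always lie between $1/(2\sqrt k)$ and $\sqrt{(k+1)/2}$. ∎
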